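# A short proof of the sharp edge bound for minimal $k$-extendable bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** He recently proved that for $k\ge3$ a minimal $k$-extendable bipartite graph of order $2n\ge 6k$ has at most $(2k+1)(n-k)$ edges. This settled a conjecture of Mallik, Diwan and Kothari. We give a proof consisting of one lemma and three short counts. It works for every $k\ge1$ and quotes only Hall's theorem and Plummer's Hall-type criterion for extendability. One further argument gives the exact maximum, $\lfloor (n+k+1)^2/4\rfloor$, for all smaller orders.

## 1. Introduction

Let $k\ge1$. A connected graph of order at least $2k+2$ is *$k$-extendable* if it has a matching of size $k$ and every such matching extends to a perfect matching. It is *minimal* if deleting any edge destroys this property. We prove the following theorem.

**Theorem 1.** *Let $k\ge1$ and $n\ge3k$. Every minimal $k$-extendable bipartite graph $G$ of order $2n$ satisfies*
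$$|E(G)|\le(2k+1)(n-k)=\frac{(2k+1)(|V(G)|-2k)}{2}.$$
*The bound is attained for all such $k$ and $n$.*

### Previous results

Lovász and Plummer [5] proved the case $k=1$ using ear decompositions. Fabres, Kothari and Carvalho [2] proved the case $k=2$ using a generation theorem for braces. Mallik, Diwan and Kothari [7] conjectured the bound for all $k$ and all orders at least $4k^2+2k$, and constructed graphs attaining it. He [3, Theorem 1.4] proved Theorem 1 for $k\ge3$, and also showed that the bound fails for $n<3k$.

To our knowledge, the proof in [3] is the only one available for $k\ge3$. It starts from Lou's theorem [4] that the vertices of degree at least $k+2$ induce a forest. It estimates a sum of sizes of vertex covers in this forest, using König's theorem and a case analysis on the matching number. A chain of inequalities then eliminates the possible sizes of the two sides of the forest.

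### What is new

Our main contribution is a simpler proof of Theorem 1, uniform in $k$. It needs no forest theorem, no vertex covers and no such case analysis. Two observations replace them.

- Looking at a single vertex of maximum degree shows that a counterexample has maximum degree at most $n-k$ (Step 1 below).
- In a counterexample, a double count bounds the number of edges between vertices of degree at least $k+2$. The bound is one better than the forest bound, which is exactly the gain needed (Step 2).

We also determine the maximum number of edges for the remaining orders. The following upper bounds appear to be new. They are not used in the proof of Theorem 1.

**Theorem 2.** *Let $k\ge1$ and $n\ge k+1$. Every minimal $k$-extendable bipartite graph $G$ of order $2n$ and maximum degree $\Delta$ satisfies*
$$|E(G)|\le\Delta(n+k+1-\Delta)\le\left\lfloor\frac{(n+k+1)^2}{4}\right\rfloor .$$
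*The last bound is attained whenever $k+1\le n\le3k$.*

This is an analogue of Cai's theorem [1] on minimally $k$-connected graphs of small order.

### What is borrowed

Lemma 3 below is essentially [3, Lemmas 3.1 and 3.2]. Its sets go back to Lou [4], and their disjointness has a counterpart for digraphs due to Mader [6]. Both [3] and [8] sum over such sets, counting only the vertices of minimum degree in them; Step 2 counts all their vertices. Step 3 is a variant of [3, Lemma 2.4]. The extremal graphs come from [7] and [3]. All of these ingredients are proved here in full.

## 2. The criterion and the lemma

Write $d(u)$ for the degree of a vertex $u$, and $N(X)$ for the set of neighbours of a set $X$. Let $G$ be bipartite with colour classes $A$ and $B$, where $|A|=|B|=n\ge k+1$.

**Plummer's criterion [9].** *$G$ is $k$-extendable if and only if*
$$|N(X)|\ge\min\{n,\ |X|+k\}\quad\text{for every nonempty }X\subseteq A. \tag{H}$$

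By considering $Y=B\setminus N(X)$, we see that (H) is equivalent to
$$|X|+|Y|\le n-k\quad\text{for all nonempty }X\subseteq A,\ Y\subseteq B\text{ with no edge between them.} \tag{P}$$
Since (P) is symmetric, (H) then holds for subsets of $B$ too.

The criterion is usually stated for connected graphs, but connectedness follows from (H). Indeed, a component with parts $X,Y$, where $|X|\ge|Y|$, has $N(X)=Y$, and this forces $|X|=|Y|=n$.

Parallel edges do not affect (H). Hence a minimal $k$-extendable bipartite graph is simple, and by (H) all its degrees are at least $k+1$. Call a vertex *low* if its degree is $k+1$, and *high* otherwise.

**Lemma 3.** *Let $G$ be a minimal $k$-extendable bipartite graph of order $2n$. To each edge $uv$ one can assign sets $S_{uv}\ni v$ and $S_{vu}\ni u$, each contained in a colour class, with the following properties.*

*(a) The only edge between $S_{uv}$ and $S_{vu}$ is $uv$, and $|S_{uv}|+|S_{vu}|=n-k+1$.*

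*(b) $|N(S_{uv})|\le|S_{uv}|+k$.*

*(c) If $u$ is high, then the sets $S_{uv}$ with $v\in N(u)$ are pairwise disjoint.*

*Proof.* By minimality, some pair of sets violates (P) in $G-uv$. This pair does not violate (P) in $G$, so one set contains $u$ and the other contains $v$. Discard vertices other than $u$ and $v$ until the total size is $n-k+1$. This gives (a).

The set $N(S_{uv})$ misses $S_{vu}\setminus\{u\}$, so its size is at most $n-|S_{vu}|+1=|S_{uv}|+k$. This gives (b).

For (c), let $v,w$ be distinct neighbours of a high vertex $u$. Put $(X,Y)=(S_{vu},S_{uv})$ and $(X',Y')=(S_{wu},S_{uw})$. The only neighbour of $u$ in $Y$ is $v$, and the only one in $Y'$ is $w$. In particular $v,w\notin Y\cap Y'$. So by (a), neither of the pairs
$$\bigl(X\cup X',\ Y\cap Y'\bigr),\qquad \bigl((X\cap X')\setminus\{u\},\ Y\cup Y'\bigr)$$
has an edge between its two sets. The sizes of these four sets add up to $2(n-k)+1$.

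The second pair has total size at most $n-k$. This follows from (P) if its first set is nonempty, and otherwise from $|Y\cup Y'|\le n-d(u)+2\le n-k$. So the first pair has total size greater than $n-k$, and (P) forces $Y\cap Y'=\emptyset$. ∎

## 3. Proof of the upper bound in Theorem 1

Let $G$ have $m$ edges and maximum degree $\Delta$. Suppose that $n\ge3k$ and $m>(2k+1)(n-k)$. Let $h$ be the number of high vertices, and let $f$ be the number of edges with two high ends.

**Step 1. Each colour class contains at least $k+1$ high vertices.**

We first show that $\Delta\le n-k$. Suppose instead that $\Delta\ge n-k+1\ge2k+1$, and let $u$ be a vertex of degree $\Delta$, say $u\in A$. Then $u$ is high. For $v\in N(u)$, the set $S_{uv}$ contains only one neighbour of $u$, so its size $s$ satisfies
$$1\le s\le n-\Delta+1\le k\le\Delta-k-1.$$
By (b), all its vertices have degree at most $s+k$. Therefore
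$$\sum_{y\in S_{uv}}\bigl(\Delta-d(y)\bigr)\ \ge\ s(\Delta-k-s)\ \ge\ \Delta-k-1 .$$
By (c), these $\Delta$ sets are disjoint, so
$$n\Delta-m=\sum_{y\in B}\bigl(\Delta-d(y)\bigr)\ge\Delta(\Delta-k-1).$$
This gives the contradiction
$$m\le\Delta(n+k+1-\Delta)=(2k+1)(n-k)-(\Delta-2k-1)(\Delta-n+k)\le(2k+1)(n-k).$$

Thus $\Delta\le n-k$. If a colour class contained $n-k$ low vertices, summing the degrees in that class would give $m\le(k+1)(n-k)+k\Delta\le(2k+1)(n-k)$. This proves Step 1.

**Step 2. $f\le h-2$.**

Put $r=n-k-1>0$. By (c), every high vertex $u$ satisfies
$$\sum_{v\in N(u)}\bigl(|S_{uv}|-1\bigr)\ \le\ n-d(u)\ =\ r-\bigl(d(u)-k-1\bigr).$$
Sum this over all high $u$. On the left all terms are nonnegative, and by (a) each edge with two high ends contributes exactly $r$. On the right, the numbers $d(u)-k-1$ add up to $2m-2(k+1)n$, since they vanish at low vertices. Hence
$$fr\le hr-2\bigl(m-(k+1)n\bigr).$$
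By our assumption on $m$,
$$m-(k+1)n\ \ge\ k(n-2k-1)+1\ =\ r+(k-1)(n-2k-2)\ \ge\ r,$$
where the last inequality holds because $k=1$ or $n\ge3k\ge2k+2$. So $fr\le(h-2)r$, which proves Step 2.

**Step 3. Counting the edges.**

Delete $k$ high vertices from each colour class, as Step 1 allows. By (H) and Hall's theorem, the remaining graph has a perfect matching. At most $h-2k$ of its $n-k$ edges have a high end. So the number $q$ of edges of $G$ with two low ends is at least $n+k-h$.

The degrees of the low vertices add up to $(k+1)(2n-h)=m-f+q$. Therefore, by Step 2,
$$
\begin{aligned}
m&\le(k+1)(2n-h)+(h-2)-(n+k-h)\\
&=(2k+1)(n-k)-(k-1)(h-2k-2).
\end{aligned}
$$
Step 1 gives $h\ge2k+2$, so $m\le(2k+1)(n-k)$. This contradiction proves the bound. ∎

## 4. Sharpness in Theorems 1 and 2

The following graphs are those of [7] when $n\ge3k$, and those of [3, Section 4] when $n<3k$.

Let $n\ge k+1$ and $t=\min\{k,\lfloor(n-k)/2\rfloor\}$. Take disjoint sets $A_0,A_1,B_0,B_1$, where $|A_0|=|B_0|=t$ and $A_1,B_1$ are copies of $\mathbb Z_{n-t}$. Put $A=A_0\cup A_1$ and $B=B_0\cup B_1$. Join $A_0$ completely to $B_1$, and $B_0$ completely to $A_1$. Finally, join each $i\in A_1$ to $i,i+1,\dots,i+k-t\in B_1$. These vertices of $B_1$ are distinct because $n\ge k+1$.

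We check (H) for a nonempty set $X\subseteq A$.

- If $X$ meets both $A_0$ and $A_1$, then $N(X)=B$.
- If $X\subseteq A_0$, then $|N(X)|=n-t\ge t+k\ge|X|+k$.
- If $X\subseteq A_1$, then $N(X)\cap B_1$ arises from $X$ by $k-t$ applications of the map $I\mapsto I\cup(I+1)$. This map enlarges every nonempty proper subset of $\mathbb Z_{n-t}$. Hence $|N(X)|\ge t+\min\{n-t,\,|X|+k-t\}=\min\{n,\,|X|+k\}$.

So the graph is $k$-extendable. It is minimal, because every edge has an end in $A_1\cup B_1$ and these vertices have degree $k+1$.

The graph has $(k+1+t)(n-t)$ edges. If $n\ge3k$, then $t=k$ and this number is $(2k+1)(n-k)$, which completes the proof of Theorem 1. If $n\le3k$, the two factors have sum $n+k+1$ and differ by at most one, so their product is $\lfloor(n+k+1)^2/4\rfloor$.

## 5. Proof of the upper bound in Theorem 2

Step 1 proved $m\le\Delta(n+k+1-\Delta)$ for large $\Delta$, where $m=|E(G)|$. We remove the restriction on $\Delta$ by uncrossing with a smallest set, a standard device in connectivity theory.

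If $\Delta=k+1$, the inequality holds with equality. So let $\Delta\ge k+2$, and suppose that the inequality fails. For a set $Z$ of vertices, put
$$\varphi(Z)=\sum_{z\in Z}\bigl(\Delta-d(z)\bigr).$$
Then $\varphi(A)=\varphi(B)=n\Delta-m<\Delta(\Delta-k-1)$. Call a nonempty subset $Z$ of either colour class *bad* if
$$|N(Z)|\le|Z|+k\qquad\text{and}\qquad\varphi(Z)<\Delta-k-1 .$$
By (b), (c) and averaging, every vertex $u$ of degree $\Delta$ has a neighbour $v$ such that $S_{uv}$ is bad. In particular, bad sets exist. Let $Z$ be a smallest one.

The set $Z$ contains a vertex $u$ of degree $\Delta$. Otherwise $|Z|\le\varphi(Z)<\Delta-k-1$, and then, as in Step 1,
$$\varphi(Z)\ge|Z|\,(\Delta-k-|Z|)\ge\Delta-k-1,$$
a contradiction.

Choose $v\in N(u)$ with $S_{uv}$ bad, and put $X=S_{vu}$. Since $u\in X\cap Z$ and $|Z|\le|S_{uv}|$, part (a) gives
$$|X\cup Z|\le|S_{vu}|+|S_{uv}|-1=n-k .$$
So $|N(X\cup Z)|\ge|X\cup Z|+k$ by (H). Together with (b), this yields
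$$|N(X\cap Z)|\le|N(X)|+|N(Z)|-|N(X\cup Z)|\le|X\cap Z|+k .$$
As $d(u)\ge k+2$, it follows that $Z'=(X\cap Z)\setminus\{u\}$ is nonempty. By (a), the only neighbour of $v$ in $X$ is $u$, so
$$|N(Z')|\le|N(X\cap Z)|-1\le|Z'|+k.$$
Also $\varphi(Z')\le\varphi(Z)$. Thus $Z'$ is a smaller bad set, a contradiction.

This proves the first inequality of Theorem 2. The second follows from the inequality of arithmetic and geometric means, and sharpness was shown in Section 4. ∎
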